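\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}

\numberwithin{equation}{section}

\newtheorem{cor}{COROLLARY}[section]
\newtheorem{prop}[cor]{PROPOSITION}
\newtheorem{lem}[cor]{LEMMA}
\theoremstyle{definition}
\newtheorem{theorem}{THEOREM}

\begin{document}
\title{\bf Sharp bounds for the sieve of irregular density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract:}
Friedlander and Iwaniec obtained, under two assumptions on the density, a lower
bound for Selberg's sieve over a thin set of primes. We prove a lower bound
which needs neither assumption, and we show that no sieve of the same level can
improve it in general. In particular, the sifting limit for arbitrary densities
with $\sum_{p<z}g(p)\log p\le\kappa\log z$ is exactly $2\kappa+1$, for every
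$\kappa>0$. We also find the best possible loss term in their theorem when only
a first moment of the density is known, and we give a lower-bound counterpart
of the large sieve.

\section{\bf Introduction}

Consider a finite sequence $\cA=(a_n)$ of non-negative reals. Write $P$ for the
product of the primes below $z$. We seek lower bounds for
\begin{equation}\label{S}
S(\cA,z)=\sum_{(n,P)=1}a_n ,
\end{equation}
given the usual data
\begin{equation}\label{Ad}
A_d=\sum_{d|n}a_n=g(d)X+r_d,\qquad d\mid P .
\end{equation}
Here $X>0$ and the density $g$ is multiplicative with $0\le g(p)<1$. Let $h$ be
multiplicative with $h(p)=g(p)/(1-g(p))$, and for $\Delta>1$ put
\begin{equation}\label{VJR}
V=\prod_{p<z}(1-g(p)),\qquad J=\sum_{\substack{d|P\\ d\le\Delta}}h(d),\qquad
R(D)=\sum_{\substack{d|P\\ d\le D}}\tau_3(d)|r_d| .
\end{equation}

By a lower-bound sieve of level $D$ we mean a function
$\theta(n)=\sum_{d|n}\lambda_d$, with real $\lambda_d$ supported on $d\mid P$,
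$d\le D$, such that $\theta(n)\le\1_{(n,P)=1}$. For an upper-bound sieve the
inequality is reversed. The main term of the sieve is $W=\sum_d\lambda_dg(d)$.
All the sieves we construct have $|\lambda_d|\le(1+2\log d)\tau_3(d)$, so in the
lower-bound case
\begin{equation}\label{SW}
S(\cA,z)\ge XW-(1+2\log D)R(D).
\end{equation}
Our principal example is the sieve of Selberg \cite{S},
\begin{equation}\label{sel}
\theta(n)=\Bigl(1-\sum_{p|(n,P)}1\Bigr)\Bigl(\sum_{d|n}\rho_d\Bigr)^2 ,
\end{equation}
where $\rho_1=1$ and $\rho_d$ is supported on $d\mid P$, $d\le\Delta$. Its level
is $D=z\Delta^2$.

The main term is normally evaluated under a dimension hypothesis, which controls
$g(p)$ in every range of $p$. For a density of large dimension $\kappa$, Selberg
showed that \eqref{sel} works at level $z^s$ once $s>2\kappa+\frac{19}{36}+o(1)$.
Franze \cite{F} treated the integers $2\le\kappa\le10$, and Theorem 7.7 of
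\cite{Opera} gives an explicit bound under a one-sided dimension hypothesis.

Friedlander and Iwaniec \cite{FI} took up densities for which $g(p)p$ varies
erratically in the range
\begin{equation}\label{two}
0\le g(p)p<2 ,
\end{equation}
but is small on average beyond some point $w$. For $2\le w<z$ and $\Delta\ge w$
put
\begin{equation}\label{par}
\begin{gathered}
\alpha=\frac{\log w}{\log\Delta},\qquad \delta=\sum_{w<p<z}g(p),\qquad
U=\prod_{p\le w}(1-g(p)),\\
M=\sum_{p\le w}g(p)\log p,\qquad G=\sum_{p\le w}g(p)(\log p)^2 .
\end{gathered}
\end{equation}
Their Theorem 1 states that, for $\alpha\le\frac13$, a sieve \eqref{sel}
achieves
\begin{equation}\label{FI}
JW\ge1-\delta-\tfrac92\alpha^2
\end{equation}
when the right side is positive. It assumes that $G\le\frac32(\log w)^2$ and that
\begin{equation}\label{A2}
(\log\Delta)^2\sum_{w<d\le\Delta}h(d)\le
3\sum_{w^2<d\le\Delta}h(d)\Bigl(\log\frac{\Delta}{d}\Bigr)^2 ,
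\end{equation}
the sums being over squarefree $d$.

We shall see that a single number governs the problem, namely
\begin{equation}\label{m}
m=\sum_{p<z}g(p)\min\Bigl(1,\frac{\log p}{\log\Delta}\Bigr).
\end{equation}
For every density with $m<1$ we prove (Theorem 1) that
\begin{equation}\label{main}
JW\ge1-m\qquad\text{and}\qquad W\ge(1-m)e^mV .
\end{equation}
These bounds are optimal among all sieves of level $z\Delta^2$, whether or not
of the form \eqref{sel}. For each $m$ they are asymptotically attained when
$\log z/\log\Delta$ is any fixed number above $1$, and they are attained within
the class \eqref{two} when that ratio is at least $\frac52$ (Theorem 4).
Moreover, for no value of the ratio can the condition $m<1$ be relaxed to
$m<1+\varepsilon$. Indeed, if all that is known of the density is
\begin{equation}\label{kap}
\sum_{p<z}g(p)\log p\le\kappa\log z ,
\end{equation}
then the sifting limit is exactly $2\kappa+1$ (Theorem 5).

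When $\alpha$ is small it pays to keep the two ranges of primes apart, as in
\eqref{FI}. In the class \eqref{two} we replace $\frac92\alpha^2$ by a smaller
quantity for all $\alpha\le\frac13$ and all large $w$, without using \eqref{A2}
(Corollary 4.1). For an arbitrary density with $M\le\kappa\log w$, and
$\alpha=1/k$ with an integer $k>\kappa$, we find the exact loss of the sieve
\eqref{sel}. It is the least zero of the $k$-th Charlier polynomial, and is at
most $\kappa^k/(k-1)!$ (Theorem 2 and Proposition 6.1). If all sieves are
admitted and $W$ is measured against $U$, the least possible loss is
\begin{equation}\label{loss}
\alpha^{O(1)}\Bigl(\frac{e\kappa\alpha}{2}\Bigr)^{2/\alpha}
\qquad(\kappa\text{ fixed},\ \alpha\to0)
\end{equation}
(Theorem 3 and Proposition 6.2).

Two questions are left open. For a fixed ratio $\log z/\log\Delta\le1$ we
determine when a positive lower bound exists, but not its best constant. Also,
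the losses just described are optimal under the hypothesis $M\le\kappa\log w$,
and we do not claim that they are optimal in the narrower class \eqref{two}.

In \cite{FI} the sieve was applied to Linnik's theorem in the presence of an
exceptional zero. The recent preprints \cite{O} and \cite{G} exclude such zeros,
so we do not return to that application. We end instead with a lower bound, free
of remainder terms, for sifting an interval by arbitrary residue classes.

\section{\bf The Quadratic Form}

Primes with $g(p)=0$ contribute nothing to $W$, so we leave them out of $P$ when
choosing the $\rho_d$ and computing main terms. The numbers
\begin{equation}\label{prob}
\varpi(n)=Vh(n),\qquad n\mid P,
\end{equation}
form a probability measure under which the events $p\mid n$ are independent and
have probabilities $g(p)$. Writing $\E$ for the mean, we have $W=\E\,\theta$.

We first recall Selberg's diagonalization; compare (2.8) of \cite{FI}. Let
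\[
\psi_d(n)=\prod_{p|d}\Bigl(1-\frac{\1_{p|n}}{g(p)}\Bigr).
\]
These functions are orthogonal and $\E\,\psi_d^2=1/h(d)$. Those with
$d\le\Delta$ span the same space as the $\1_{d|n}$ with $d\le\Delta$. Hence the
possible functions $\rho(n)=\sum_{d|n}\rho_d$ in \eqref{sel} are exactly
\begin{equation}\label{rho}
\rho(n)=\frac1H\sum_dh(d)y_d\psi_d(n),\qquad H=\sum_dh(d)y_d\ne0,
\end{equation}
with real $y_d$ supported on $d\le\Delta$. If $p\mid n$ then $\psi_p(n)=-1/h(p)$,
so that
\[
H\rho(n)=\sum_{(d,p)=1}h(d)(y_d-y_{pd})\psi_d(n).
\]
Define
\begin{equation}\label{KB}
\begin{gathered}
K=\sum_dh(d)y_d^2,\\
B(x,y)=\sum_{p}g(p)\sum_{(d,p)=1}h(d)(x_d-x_{pd})(y_d-y_{pd}).
\end{gathered}
\end{equation}
With $\omega(n)$ the number of prime factors of $n$, orthogonality gives
\begin{equation}\label{W}
\begin{gathered}
H^2\,\E\,\rho^2=K,\qquad H^2\,\E\,\omega\rho^2=B(y,y),\\
H^2W=K-B(y,y).
\end{gathered}
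\end{equation}
The choice $y_d=1$ for $d\le\Delta$ makes $\rho^2$ the classical upper-bound
sieve, with main term $1/J$.

In all our constructions $y_1>0$ and $0\le y_{pd}\le y_d$. This implies
$|\rho_\ell|\le1$, because $\sum_{k|\ell}h(k)=h(\ell)/g(\ell)$ and so
\[
H|\rho_\ell|=\frac{h(\ell)}{g(\ell)}\sum_{(d,\ell)=1}h(d)y_{\ell d}
\le\sum_{k|\ell}\sum_{(d,\ell)=1}h(kd)y_{kd}=H .
\]
Thus the coefficients of $\rho^2$ are bounded by $\tau_3(d)$. Those of
\eqref{sel} are bounded by $(1+\frac43\omega(d))\tau_3(d)$, which suffices for
\eqref{SW}.

Rather than estimate the terms of $B(y,y)$ separately, we sum by parts. Since
$g(p)h(d)=(1-g(p))h(pd)$ for $p\nmid d$, we have
\begin{equation}\label{parts}
B(x,y)=\sum_dh(d)y_d(Tx)_d ,
\end{equation}
where
\begin{equation}\label{T}
(Tx)_d=\sum_{p\nmid d}g(p)(x_d-x_{pd})+\sum_{p|d}(1-g(p))(x_d-x_{d/p}).
\end{equation}
Write $u^+=\max(u,0)$. For real $u,v$ we have
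$(u^+-v^+)^2\le(u-v)(u^+-v^+)$. Hence $B(x^+,x^+)\le B(x,x^+)$, which proves
the following.

\begin{lem}\label{key}
Let $x_d$ be any real numbers indexed by $d\mid P$, and let $y_d=x_d^+$. Then
\begin{equation}\label{keyeq}
B(y,y)\le\sum_dh(d)y_d(Tx)_d .
\end{equation}
\end{lem}

{\bf Remarks.} By \eqref{W}, the sieve succeeds when the least eigenvalue of
$T$, restricted to $d\le\Delta$, is below $1$. Passing to the positive part of
an eigenfunction is a standard way to bound such an eigenvalue. What makes it
effective here is that $T$ acts very simply on additive functions. If
$t(d)=\sum_{p|d}t_p$ and $c$ is a constant, then \eqref{T} shows that
\begin{equation}\label{add}
x_d=c-t(d)\quad\text{implies}\quad (Tx)_d=\sum_pg(p)t_p-t(d),
\end{equation}
whatever the density may be.

\section{\bf Logarithmic Weights}

Take $t_p=\min(1,\log p/\log\Delta)$ and $x_d=1-t(d)$. Then
\begin{equation}\label{logw}
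y_d=x_d^+=\Bigl(1-\frac{\log d}{\log\Delta}\Bigr)^+ .
\end{equation}
Up to normalization these are the weights of \cite{FI}; weights linear in
$\log d$ go back to \cite{S}. By \eqref{add} we have $(Tx)_d=x_d-(1-m)$. Since
$x_dy_d=y_d^2$, Lemma~\ref{key} gives
\begin{equation}\label{KBH}
K-B(y,y)\ge(1-m)H ,
\end{equation}
that is, $HW\ge1-m$.

It remains to bound $H$. Clearly $H\le J$. Also $y_d\le\prod_{p|d}(1-t_p)$,
whence
\[
VH\le V\prod_{p<z}\bigl(1+h(p)(1-t_p)\bigr)=\prod_{p<z}(1-g(p)t_p)\le e^{-m}.
\]
This proves our main inequality.

\begin{theorem}
Let $g$ be any density, let $\Delta>1$, and suppose that the number $m$ in
\eqref{m} is less than $1$. Then the sieve \eqref{sel} with the weights
\eqref{logw} satisfies
\begin{equation}\label{T1}
JW\ge1-m,\qquad W\ge(1-m)e^mV .
\end{equation}
Consequently, with $D=z\Delta^2$,
\begin{equation}\label{T1S}
S(\cA,z)\ge(1-m)e^mXV-(1+2\log D)R(D).
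\end{equation}
\end{theorem}

If \eqref{kap} holds and $z\Delta^2=z^s$, then $m\le2\kappa/(s-1)$. The function
$(1-m)e^m$ decreases for $m\ge0$, so we obtain

\begin{cor}\label{lim}
Assume \eqref{kap} and let $s>2\kappa+1$. There is a lower-bound sieve of level
$z^s$ with
\[
W\ge\frac{s-2\kappa-1}{s-1}\,e^{2\kappa/(s-1)}\,V .
\]
\end{cor}

There is a companion upper bound, which is not needed elsewhere in the paper. It
rests on Samuels' conjecture, recently proved by Ling \cite[Theorem 1.1]{L}: if
independent non-negative random variables have means $\mu_1\le\dots\le\mu_n$
with $\mu_1+\dots+\mu_n<1$, then their sum is less than $1$ with probability at
least
\begin{equation}\label{sam}
\min_{1\le i\le n}\ \prod_{j=i}^n
\Bigl(1-\frac{\mu_j}{1-\mu_1-\dots-\mu_{i-1}}\Bigr).
\end{equation}

Suppose $0<m<1$, and let $q<z$ be a prime for which $\mu=g(q)t_q$ is largest. We
use the sieve $(1-\1_{q|n})\rho(n)^2$, where $\rho^2$ is the classical
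upper-bound sieve for $P/q$. If $J'$, $V'$ denote \eqref{VJR} for $P/q$, its main
term is $V/(J'V')$. Now $J'V'$ is at least the probability that
$\sum_{p\ne q}t_p\1_{p|n}<1$, to which \eqref{sam} applies. For a given $i$ put
$b=\mu_i+\dots+\mu_n\le m$. The denominator in \eqref{sam} equals $1-m+b+\mu$.
Since $-\log(1-u)\le u/(1-u)$ and $\mu_j\le\mu$, the product is at least
\[
\exp\Bigl(-\frac{b}{1-m+b}\Bigr)\ge e^{-m}.
\]
The case $m=0$ being trivial, we have proved

\begin{prop}\label{upper}
If $m<1$, there is an upper-bound sieve of level $D=z\Delta^2$ with $W\le e^mV$,
and
\[
S(\cA,z)\le e^mXV+R(D).
\]
\end{prop}

\section{\bf Thin Sets of Primes}

We turn to the setting \eqref{par}. In this section $y_d$ is supported on those
$d\le\Delta$ which have no prime factor above $w$. Let $B_w$ and $T_w$ be
\eqref{KB} and \eqref{T} formed with the primes $p\le w$ alone. Each prime $p>w$
contributes exactly $g(p)K$ to $B(y,y)$, so
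\[
B(y,y)=B_w(y,y)+\delta K .
\]
By Cauchy's inequality $H^2\le K\min(J,U^{-1})$. Therefore any estimate
\begin{equation}\label{eta}
B_w(y,y)\le\eta K
\end{equation}
with $\nu=1-\delta-\eta>0$ yields
\begin{equation}\label{nu}
JW\ge\nu,\qquad W\ge\nu U .
\end{equation}
We give two choices of $y$. In both, $d$ runs over products of primes $p\le w$.

First suppose that $b=\log\Delta-M>0$, and take $x_d=\log(\Delta/d)$, $y=x^+$.
By \eqref{add} we have $T_wx=x-b$, so $B_w(y,y)\le K-bH$ by Lemma~\ref{key}.
Under the probability measure $Uh(d)$ the variable $x_d$ has mean $b$ and
variance at most $G$. Hence $UH\ge b$ and $UK\le b^2+G$, and \eqref{eta} holds
with
\begin{equation}\label{cant}
\eta=\frac{G}{G+(\log\Delta-M)^2}.
\end{equation}

For the second choice suppose that $k$ is a positive integer and
\begin{equation}\label{hyp}
\Delta\ge w^k,\qquad M\le\kappa\log w,\qquad 0<\kappa<k .
\end{equation}
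The Charlier polynomials are defined by $C_{-1}=0$, $C_0=1$ and
\begin{equation}\label{char}
\kappa C_{n+1}(\xi)=(n+\kappa-\xi)C_n(\xi)-nC_{n-1}(\xi).
\end{equation}
They are orthogonal for the Poisson law of mean $\kappa$, so their zeros are
positive and simple. Let $\xi=\xi_k(\kappa)$ be the least zero of $C_k$. As
$C_k(0)=1$ and $C_k(1)=1-k/\kappa<0$, we have $0<\xi<1$.

Put $c_n=C_n(\xi)$ and $\gamma_n=c_n-c_{n+1}$ for $n\ge0$, and set
$\gamma_{-1}=\gamma_0=\xi/\kappa$. Then \eqref{char} reads
\begin{equation}\label{rec}
\kappa\gamma_n-n\gamma_{n-1}=\xi c_n .
\end{equation}
Taking differences,
\[
\kappa(\gamma_{n+1}-\gamma_n)=n(\gamma_n-\gamma_{n-1})+(1-\xi)\gamma_n .
\]
By induction $0<\gamma_0\le\gamma_1\le\cdots$. Thus the piecewise linear function
$f$ on $[0,\infty)$ with $f(n)=c_n$ is decreasing and concave, and $f(k)=0$. We
take
\[
t_p=\frac{\log p}{\log w}\le1,\qquad x_d=f(t(d)),\qquad y=x^+ ,
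\]
so that $y_d=0$ for $d\ge w^k$.

Fix $d$ and write $u=t(d)=n+\vartheta$, with $n$ an integer and
$0\le\vartheta<1$. For $p\mid d$, concavity gives
$f(u-t_p)-f(u)\le f(u)-f(u+t_p)$. Inserting this in \eqref{T} we get
\begin{equation}\label{split}
(T_wx)_d\le\sum_{p\le w}g(p)\bigl(f(u)-f(u+t_p)\bigr)
-\sum_{p|d}\bigl(f(u-t_p)-f(u)\bigr).
\end{equation}
By concavity again, $f(u)-f(u+t_p)\le t_p(f(u)-f(u+1))$. Since
$\sum_{p\le w} g(p)t_p\le\kappa$, the first sum in \eqref{split} is at most
\begin{equation}\label{first}
(1-\vartheta)\kappa\gamma_n+\vartheta\kappa\gamma_{n+1}.
\end{equation}
In the second sum we have
\[
f(u-t_p)-f(u)=\gamma_{n-1}t_p+(\gamma_n-\gamma_{n-1})\min(t_p,\vartheta).
\]
We claim that $\sum_{p|d}\min(t_p,\vartheta)\ge(n+1)\vartheta$. Let $j$ be the
number of $p\mid d$ with $t_p\ge\vartheta$. The claim is clear if $j>n$. If
$j\le n$, the other $t_p$ add up to at least $n+\vartheta-j$, and
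$j\vartheta+n+\vartheta-j\ge(n+1)\vartheta$. Hence the second sum in
\eqref{split} is at least
\begin{equation}\label{second}
(1-\vartheta)n\gamma_{n-1}+\vartheta(n+1)\gamma_n .
\end{equation}
Subtracting \eqref{second} from \eqref{first} and using \eqref{rec}, we find
\[
(T_wx)_d\le(1-\vartheta)\xi c_n+\vartheta\xi c_{n+1}=\xi x_d .
\]
Lemma~\ref{key} now gives \eqref{eta} with $\eta=\xi$. We have established

\begin{theorem}
Let $g$ be any density. Let $\eta$ be given by \eqref{cant} if $M<\log\Delta$,
or let $\eta=\xi_k(\kappa)$ if \eqref{hyp} holds. If $\nu=1-\delta-\eta>0$, then
there is a sieve \eqref{sel} with $|\rho_d|\le1$ for which
\[
JW\ge\nu\qquad\text{and}\qquad W\ge\nu U .
\]
\end{theorem}

To see the size of $\xi$, multiply \eqref{rec} by $\kappa^n/n!$ and sum over
$0\le n<k$. The left side telescopes to $\kappa^k\gamma_{k-1}/(k-1)!$, and
$\gamma_{k-1}=c_{k-1}\le c_n$. Thus
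\begin{equation}\label{xib}
\xi_k(\kappa)\le\frac{\kappa^k}{(k-1)!}
\Bigl(\sum_{0\le n<k}\frac{\kappa^n}{n!}\Bigr)^{-1}.
\end{equation}

{\bf Example.} Suppose that \eqref{two} holds and $\alpha\le\frac13$. Put
$L=\log w$. The quantity $\sum_{p\le x}p^{-1}\log p-\log x$ exceeds $-2$ for all
$x\ge1$ and tends to $-1.33\ldots$; see \cite{RS}. For large $w$ this gives
$M\le2L-2$ and, by partial summation,
\[
G\le2L(L-1)-2\int_0^L(u-2)\,du<(L+1)^2 .
\]
Also $\log\Delta-M\ge(\alpha^{-1}-2)L+2$. Hence \eqref{cant} satisfies
\begin{equation}\label{ex}
\eta<\Bigl(1+\frac1{\log w}\Bigr)^2\frac{\alpha^2}{\alpha^2+(1-2\alpha)^2}.
\end{equation}
If $\frac14\le\alpha\le\frac13$, then $\log\Delta-M\ge(\alpha^{-1}-2)(L+1)$, so
the first factor in \eqref{ex} may be dropped, and the denominator is at least
$\frac29$. If $\alpha\le\frac14$, the denominator is at least $\frac5{16}$. In
both cases $\eta<\frac92\alpha^2$ for large $w$.

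\begin{cor}\label{FIcor}
Assume \eqref{two}, let $w$ exceed a suitable absolute constant, and let
$\Delta\ge w^3$. Then Theorem 2 applies with a number $\eta<\frac92\alpha^2$
which satisfies \eqref{ex}. In particular, the conclusion \eqref{FI} can be
achieved without the assumption \eqref{A2}.
\end{cor}

{\bf Remarks.} In this class we may also take $\kappa=2$ in \eqref{hyp}. For
$\alpha=\frac1{10}$, the bound \eqref{xib} gives $\eta<0.0004$, while
$\frac92\alpha^2=0.045$.

The removal of \eqref{A2} matters even for the example treated in \cite{FI}.
Since $\log(\Delta/d)<(1-2\alpha)\log\Delta$ for $d>w^2$, the inequality
\eqref{A2} requires $3(1-2\alpha)^2>1$ unless its left side vanishes. This
excludes the value $\alpha=\frac13$ used there. (In Section 4 of the arXiv
version, the factor $1-8\alpha^3$ should read $(1-2\alpha)^3$.)
Corollary~\ref{FIcor} supplies the inequality which that application needs.

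\section{\bf A Fundamental Lemma}

For small $\alpha$ one can do better by giving up the form \eqref{sel}. Under a
dimension hypothesis this is done with Buchstab's formula and the Fundamental
Lemma, a route mentioned in \cite{FI}. We need a version of that lemma in which
only the first moment of the density appears.

For a finite set of primes $\cP$ write
\[
M(\cP)=\sum_{p\in\cP}g(p)\log p,\qquad V(\cP)=\prod_{p\in\cP}(1-g(p)).
\]
The relative error of a sieve for $\cP$ is $|W/V(\cP)-1|$. Fix $\beta>0$ and put
$c=(e^\beta+2)/\beta$. The tangent to $e^\beta$ at $\beta=\log4$ shows that
$c>4$.

\begin{lem}\label{FL}
Suppose that the primes of $\cP$ are at most $w$, where $w\ge2$, and that
\begin{equation}\label{lev}
\log D\ge cM(\cP)+\sigma\log w,\qquad\sigma\ge0 .
\end{equation}
Then there are upper-bound and lower-bound sieves $\theta^\pm$ for $\cP$, of
level $D$, with $|\lambda_d|\le\tau_3(d)$ and with relative errors at most
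$E=e^{\beta(1-\sigma)}$.
\end{lem}

\begin{proof}
We use induction on $|\cP|$. If $\cP$ is empty, take $\theta^\pm=1$.

If $\sigma\le1$, then $E\ge1$. Take $\theta^-=0$, and let $\theta^+$ be the
classical Selberg sieve with $d\le\sqrt D$. For it, $V(\cP)/W$ is the probability
that $\log n\le\frac12\log D$. The mean of $\log n$ is
$M(\cP)\le\frac14\log D$, so by Markov's inequality this probability is at least
$\frac12$. Both relative errors are therefore at most $1$.

Now let $\sigma>1$. Let $p$ be the largest prime of $\cP$ and write $g=g(p)$. We
may replace $w$ by $p$ in \eqref{lev}. The set $\cP\setminus\{p\}$ satisfies
\eqref{lev} at level $D$ with $\sigma+cg$ in place of $\sigma$, and at level
$D/p$ with $\sigma+cg-1$. Let $\theta_1^\pm$, $\theta_2^\pm$ be the resulting
sieves. Their relative errors are at most $E_1=Ee^{-\beta cg}$ and
$E_2=e^\beta E_1$ respectively.

If $g\ge\frac12$, take $\theta^\pm=(1-\1_{p|n})\theta_2^\pm$. The relative error
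is at most $E_2\le E$. If $g<\frac12$, take
$\theta^\pm=\theta_1^\pm-\1_{p|n}\theta_2^\mp$. The relative error is at most
\[
\frac{E_1+gE_2}{1-g}=Ee^{-\beta cg}\,\frac{1+ge^\beta}{1-g}
\le E\exp\bigl(g(e^\beta+2-\beta c)\bigr)=E .
\]
In both cases the level is $D$ and the bound on the coefficients is inherited.
\end{proof}

Return to \eqref{par}, and suppose $M\le\kappa\log w$ with $\kappa>0$. Put
\begin{equation}\label{E}
v=\frac2\alpha-1,\qquad E=e^{2\kappa}\Bigl(\frac{e\kappa}{v}\Bigr)^v ,
\end{equation}
and assume $E<1$, so that $v>\kappa$. Choose $e^\beta=v/\kappa$ and
$\sigma=v+1-c\kappa$. Then $e^{\beta(1-\sigma)}=E$, and in particular $\sigma>1$.
Lemma~\ref{FL} applies to the primes $p\le w$ at level $\Delta^2=w^{v+1}$. The
function
\[
\theta^-(n)-\theta^+(n)\sum_{\substack{p|n\\ w<p<z}}1
\]
is a lower-bound sieve for $P$ of level $z\Delta^2$, and its main term is at
least $(1-E-\delta(1+E))U$. This gives

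\begin{theorem}
Let $g$ be any density with $M\le\kappa\log w$, let $\Delta\ge w$, and define $E$
by \eqref{E}. If $\nu=1-\delta-2E>0$, there is a lower-bound sieve of level
$z\Delta^2$ with $|\lambda_d|\le\tau_3(d)$ and
\[
W\ge\nu U .
\]
\end{theorem}

\section{\bf Extremal Sequences}

Call $\cA$ \emph{exact to level $D$} if $X=1$ and $r_d=0$ for all $d\mid P$ with
$d\le D$. For such a sequence, every lower-bound sieve of level $D$ has
\[
W=\sum_na_n\theta(n)\le S(\cA,z),
\]
and every upper-bound sieve of level $D$ has $W\ge S(\cA,z)$. In the examples
which follow, the values $g(p)$ and $a_n$ which are not specified are zero.

Fix $0<m\le1$ and $1<s<3$. Let $D=z^s=z\Delta^2$ and let $z\to\infty$. Note that
$\Delta<D^{1/3}<z$. Put $g(p)=c/p$ for $D^{1/3}<p<z$, with $c$ chosen so that
$\sum g(p)=m$. Then \eqref{m} has the prescribed value $m$, and
\[
c\to\frac{m}{\log(3/s)},\qquad \varepsilon=\max_pg(p)\to0,\qquad
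V\to e^{-m},\qquad J=1 .
\]
Let $\varpi^*$ be the probability measure on the divisors of $P$ under which the
events $p\mid n$ are independent with probabilities $g(p)/\varepsilon$. For
$n\mid P$ set
\begin{equation}\label{ext}
a_n=\varepsilon^2\varpi^*(n)+(1-\varepsilon)\cdot
\begin{cases}
1+\varepsilon-m&\text{if } n=1,\\
g(n)&\text{if } n \text{ is prime},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
Then $A_1=1$, $A_p=g(p)$ and $A_{pq}=g(p)g(q)$ for distinct primes $p,q$. Any
three primes in the support of $g$ have product exceeding $D$. So $\cA$ is exact
to level $D$, while $S(\cA,z)=a_1\to1-m$. Finally $\log\frac53>\frac12$, so that
$c<2$ for large $z$ if $s\le\frac95$. We have proved

\begin{theorem}
Fix $0<m\le1$, and fix the ratio $\log z/\log\Delta>1$. As $z\to\infty$, there
are densities with $g(p)p$ bounded and with the given value of \eqref{m}, for
which every lower-bound sieve of level $z\Delta^2$ has
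\[
JW\le1-m+o(1),\qquad W\le\bigl((1-m)e^m+o(1)\bigr)V .
\]
If $z\ge\Delta^{5/2}$, these densities satisfy \eqref{two}.
\end{theorem}

{\bf Remarks.} The constant $e^m$ in Proposition~\ref{upper} is also optimal,
when $1<s<2$. To see this, place the density on $D^{1/2}<p<z$ instead, and take
$a_n=\varepsilon\varpi^*(n)+(1-\varepsilon)\1_{n=1}$. This sequence is exact to
level $D$ and has $S(\cA,z)\to1$.

\medskip

Next we show that the number $\xi_k(\kappa)$ in Theorem 2 cannot be lowered. Let
$0<\kappa<k$ and $\delta>1-\xi_k(\kappa)$. By continuity there is
$0<\kappa'<\kappa$ with $\xi'=\xi_k(\kappa')>1-\delta$. Fix a large integer $N$,
a prime $p_0>2^k$ and a number $g_0<1$ close to $1$. For large $w$ let
$\Delta=w^k$, and let $Q$ be a product of $N$ distinct primes in $(w/2,w]$. Put
\[
g(p)=\kappa'/N\quad(p\mid Q),\qquad g(p_0)=g_0 ,
\]
and distribute the mass $\delta$ over some primes in $(\Delta,z)$, with $z$
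large. Then $M\le\kappa\log w$ once $w$ is large enough.

Let $B_Q$, $T_Q$ refer to the primes of $Q$, and let $c_n,\gamma_n$ be as in
Section 4 with the parameter $\kappa'$. Put $x_d=c_{\omega(d)}^+$ for $d\mid Q$.
If $n=\omega(d)<k$, then by \eqref{T} and \eqref{rec}
\[
(T_Qx)_d=\Bigl(1-\frac nN\Bigr)\kappa'\gamma_n
-\Bigl(1-\frac{\kappa'}N\Bigr)n\gamma_{n-1}=\bigl(\xi'+O(N^{-1})\bigr)x_d ,
\]
where the implied constant depends only on $k$ and $\kappa'$. We now use Picone's
elementary inequality
\[
(u-u')^2\ge(x-x')\Bigl(\frac{u^2}{x}-\frac{u'^2}{x'}\Bigr),\qquad x,x'>0 .
\]
It remains true when $x'=u'=0$, with the convention $0/0=0$. Together with
\eqref{parts}, it shows that any $u_d$ supported on $d\mid Q$, $\omega(d)<k$
satisfy
\begin{equation}\label{pic}
B_Q(u,u)\ge B_Q(x,u^2/x)\ge\bigl(\xi'-O(N^{-1})\bigr)\sum_dh(d)u_d^2 .
\end{equation}

Let $y_d$ be any real numbers supported on $d\le\Delta$. Write $K=Y_0^2+Y_1^2$,
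where $Y_0,Y_1\ge0$ and $Y_1^2$ collects the terms with $p_0\mid d$. Since
$p_0(w/2)^k>\Delta$, the bound \eqref{pic} applies to $u_d=y_{p_0d}$. So the
primes of $Q$ contribute at least $(\xi'-O(N^{-1}))Y_1^2$ to $B(y,y)$. By the
triangle inequality, $p_0$ contributes at least
\[
\bigl(\sqrt{g_0}\,Y_0-\sqrt{1-g_0}\,Y_1\bigr)^2\ge g_0Y_0^2-\sqrt{1-g_0}\,K .
\]
The primes above $\Delta$ contribute $\delta K$. As $\delta+\xi'>1$ and
$\xi'<1$, the total exceeds $K$ if $N$ is large and $g_0$ is close to $1$. By
\eqref{W} we conclude

\begin{prop}
Let $k$ be a positive integer, $0<\kappa<k$ and $\delta>1-\xi_k(\kappa)$. There
are $w<z$ and a density with $M\le\kappa\log w$ and with this value of $\delta$,
for which every sieve \eqref{sel} with $\Delta=w^k$ has $W<0$.
\end{prop}

Lastly we test Theorem 3. Fix $\kappa>0$ and $0<\alpha\le1$, and put
$j=\lfloor2/\alpha\rfloor+1$. Let $Q$ be a product of $N$ distinct primes in
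$(w/2,w]$, each with $g(p)=\kappa/N$. Here $N$ is large, and $w$ is so large that
$(w/2)^j>2\Delta^2$, where $\Delta=w^{1/\alpha}$. For $n\mid Q$ put
\[
\phi(n)=e^{-\kappa}\,\frac{\mu(n)}{h(n)}
\sum_{\substack{n|\ell,\ \ell|Q\\ \omega(\ell)=j}}g(\ell).
\]
The sum is at most $g(n)e^\kappa$, so $|\phi(n)|\le1$. Since the M\"obius
function sums to zero over the $n$ with $d\mid n\mid\ell$ unless $d=\ell$, we
have
\begin{equation}\label{orth}
\sum_{d|n,\ n|Q}h(n)\phi(n)=0\qquad\text{if }\omega(d)<j .
\end{equation}
Moreover $\phi(1)\to e^{-\kappa}\kappa^j/j!$ as $N\to\infty$.

Let $\delta=1/(1+\phi(1))$, so that $1-\delta\ge\frac12\phi(1)$. Take a large
$z>4\Delta^2$ and two primes $p_1,p_2\in(z/2,z)$, with
$g(p_1)=g(p_2)=\delta/2$. The numbers $b_n=\frac12\delta(1+\phi(n))$ lie in
$[0,1]$, and $b_1=\frac12$. With $\varpi$ the measure \eqref{prob} for $Q$, set
\[
a_{p_1}=a_{p_2}=\tfrac12\varpi(1),
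\]
\[
a_n=(1-b_n)\varpi(n),\quad a_{np_1p_2}=b_n\varpi(n)\qquad(n\mid Q,\ n>1).
\]
Then $A_d=g(d)$ for every $d\mid Q$, and by \eqref{orth} we have
$A_{dp_i}=g(dp_i)$ if $\omega(d)<j$. All other divisors of $Qp_1p_2$ exceed
$z\Delta^2$. Thus $\cA$ is exact to level $z\Delta^2$, and $S(\cA,z)=0$.

\begin{prop}
Let $\kappa>0$, $0<\alpha\le1$ and $j=\lfloor2/\alpha\rfloor+1$. There are $w<z$
and a density with
\[
M\le\kappa\log w,\qquad 1-\delta\ge\frac{e^{-\kappa}\kappa^j}{3\,j!},
\]
for which no lower-bound sieve of level $zw^{2/\alpha}$ has $W>0$.
\end{prop}

By Stirling's formula, both this quantity and the loss $2E$ in Theorem 3 are of
the form \eqref{loss}.

\section{\bf The Sifting Limit}

It remains to show that the threshold $2\kappa+1$ in Corollary~\ref{lim} is exact
for every $\kappa$. We put nearly all of the sum \eqref{kap} on very small
primes, and a little mass on primes close to $z$. A modulus containing one of the
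large primes leaves only the level $z^{s-1}$, roughly, for the small ones, and
this is too little if $s-1<2\kappa$.

Sifting by primes of one size is the model problem of Selberg \cite{S}, studied
further by Brady \cite{B}. The threshold $2\kappa$, for large $\kappa$, is known
in that model from their work. We prove the form of it which we need, in which no
sign condition is placed on $\theta$.

Let $Q$ be squarefree with $g(p)>0$ for $p\mid Q$. Let
$\theta(n)=\sum_{d|n}\lambda_d$, where $\lambda_1=1$ and the real numbers
$\lambda_d$ are supported on $d\mid Q$, $\omega(d)\le N$. Put
\begin{equation}\label{C}
C=\sum_{n|Q}h(n)|\theta(n)| ,
\end{equation}
and consider the polynomials
\[
\Phi(\zeta)=\sum_{d|Q}\lambda_dg(d)\zeta^{\omega(d)},\qquad
F(\zeta)=\prod_{p|Q}(1-g(p)\zeta).
\]
The identity $W=\E\,\theta$, with $g(p)\zeta$ in place of $g(p)$, reads
\[
\frac{\Phi(\zeta)}{F(\zeta)}=\sum_{n|Q}\theta(n)
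\prod_{p|n}\frac{g(p)\zeta}{1-g(p)\zeta}.
\]
Hence $|\Phi|\le C|F|$ for $|\zeta|\le1$.

Write $\Phi(\zeta)=\prod_i(1-\beta_i\zeta)$, with at most $N$ factors. Replace
every $\beta_i$ of modulus greater than $1$ by $1/\overline{\beta_i}$, and call
the result $\Phi^*(\zeta)=\prod_i(1-\beta_i^*\zeta)$. On the unit circle
$|\Phi^*|\le|\Phi|$. Since $F$ has no zeros in the closed disc, the maximum
principle gives $|\Phi^*|\le C|F|$ there. Thus
\[
\log\frac{CF(\zeta)}{\Phi^*(\zeta)}=\log C+\sum_{n\ge1}u_n\zeta^n
\]
is holomorphic, with non-negative real part, in $|\zeta|<1$. By Carath\'eodory's
inequality $|u_n|\le2\log C$. Put $\zeta=-\varrho$ with $0<\varrho<1$,
differentiate in $\varrho$ and take real parts. We get
\[
\sum_{p|Q}\frac{g(p)}{1+\varrho g(p)}
-\sum_i{\rm Re}\,\frac{\beta_i^*}{1+\varrho\beta_i^*}
\le\frac{2\log C}{(1-\varrho)^2}.
\]
For $|\beta|\le1$ we have ${\rm Re}\,(1+\varrho\beta)^{-1}\ge(1+\varrho)^{-1}$,
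so each term of the second sum is at most $1/(1+\varrho)$. This proves

\begin{lem}\label{L1}
For $\theta$ as above and $0<\varrho<1$, the sum \eqref{C} satisfies
\[
\log C\ge\frac{(1-\varrho)^2}{2}
\Bigl(\sum_{p|Q}\frac{g(p)}{1+\varrho g(p)}-\frac{N}{1+\varrho}\Bigr).
\]
\end{lem}

Now fix $\kappa>0$ and $1<s<2\kappa+1$. Choose
$0<\varepsilon<\min(\kappa,\frac12)$ and $0<\varrho<1$ such that
\begin{equation}\label{gap}
\kappa'=\frac{\kappa-\varepsilon}{1+\varepsilon}>
\frac{s-1+\varepsilon}{1+\varrho}.
\end{equation}
Let $0<\tau<\frac13$ be a small constant, and let $z\to\infty$. Let $Q$ be the
product of the primes in $(z^\tau,z^{\tau(1+\varepsilon)})$, and $Q'$ the product
of those in $(z^{1-\varepsilon},z)$. On each of these two sets take $g(p)$
proportional to $1/p$, with
\[
\sum_{p|Q}g(p)=\frac{\kappa'}{\tau},\qquad\sum_{p|Q'}g(p)=\varepsilon .
\]
Then \eqref{kap} holds, and $g(p)p$ stays bounded by Mertens' theorem. Put
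\[
N=\frac{s-1+\varepsilon}{\tau},\qquad q=1-\prod_{p|Q'}(1-g(p)),
\]
so that $\varepsilon/2\le q\le\frac12$.

By \eqref{gap}, the lower bound in Lemma~\ref{L1} is asymptotic to a positive
constant times $1/\tau$. We fix $\tau$ so small that, for large $z$, it forces
$C\ge2/\varepsilon\ge1/q$. By homogeneity,
\[
(1-q)|\theta(1)|\le q\sum_{n|Q,\ n>1}h(n)|\theta(n)|
\]
for every $\theta$ in the real span of the functions $\1_{d|n}$ with $d\mid Q$,
$\omega(d)\le N$. By the Hahn--Banach theorem there are real numbers $f(n)$, with
$|f(n)|\le q$, such that on this span
\[
-(1-q)\theta(1)=\sum_{n|Q,\ n>1}h(n)f(n)\theta(n).
\]
Put $b_1=1$, and $b_n=q+f(n)\in[0,1]$ for $n>1$. Let $\varpi$, $\varpi'$ be the
measures \eqref{prob} for $Q$, $Q'$. The last identity says that
\begin{equation}\label{bn}
\sum_{d|n,\ n|Q}\varpi(n)b_n=q\,g(d)\qquad\text{if } d\mid Q,\ \omega(d)\le N .
\end{equation}
For $n\mid Q$ and $n'\mid Q'$, $n'>1$, define
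\[
a_n=\varpi(n)(1-b_n),\qquad a_{nn'}=q^{-1}\varpi(n)b_n\varpi'(n').
\]
Since $\sum_{n'>1}\varpi'(n')=q$, we have $A_d=g(d)$ for all $d\mid Q$. If
$d\mid Q$, $d'\mid Q'$, $d'>1$ and $dd'\le z^s$, then $\omega(d)\le N$, and
\eqref{bn} gives $A_{dd'}=g(d)g(d')$. So $\cA$ is exact to level $z^s$. On the
other hand $S(\cA,z)=a_1=0$. Combining this with Corollary~\ref{lim}, we obtain

\begin{theorem}
For every $\kappa>0$, the sifting limit of the class of densities satisfying
\eqref{kap} is $2\kappa+1$. That is, if $s>2\kappa+1$, each such density has a
lower-bound sieve of level $z^s$ with $W\gg_{\kappa,s}V$. If $s<2\kappa+1$, then
for all large $z$ there is such a density, with $g(p)p\ll_{\kappa,s}1$, and a
sequence exact to level $z^s$ for which $S(\cA,z)=0$.
\end{theorem}

{\bf Remarks.} This example also shows that some information about $M$ must take
the place of \eqref{A2} in general. Take $\kappa=1$, $s=2$ and $w=z^{1/20}$, with
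$\varepsilon$ and $\tau$ small. Then $\alpha=\frac1{10}$, $\delta=\varepsilon$
and $G\le(\log w)^2$, yet no lower-bound sieve of level $z\Delta^2$ has a
positive main term.

\section{\bf Sifting an Interval}

For each $p<z$ let $\Omega_p$ be any set of fewer than $p$ residue classes modulo
$p$, and put $g(p)=|\Omega_p|/p$. Among $N$ consecutive integers, let $Z$ be the
number which lie in no $\Omega_p$. The large sieve \cite{M} gives
$Z\le(N+\Delta^2)/J$. Theorem 1 leads to a lower bound of the same generality.

Let $D=z\Delta^2$, and let $I$ be the interval of length $N$, with half-integer
endpoints, which contains the given integers. Selberg constructed continuous
functions $F^\pm(x)\ll(1+|x|)^{-2}$ with
\[
F^-\le\1_I\le F^+,\qquad\int F^\pm(x)\,dx=N\pm D,
\]
whose Fourier transforms vanish outside $(-1/D,1/D)$; see \cite{S}, \cite{V}. By
Poisson summation, the sum of $F^\pm$ over any residue class to a modulus
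$d\le D$ is exactly $(N\pm D)/d$.

Let $n^*$ be the product of the primes $p<z$ for which $n$ lies in $\Omega_p$.
Suppose $m<1$, and take $\rho$ from \eqref{rho} and \eqref{logw}. Writing
$B=B(y,y)$ and using \eqref{W}, we get
\begin{align*}
Z&\ge\sum_nF^-(n)\rho(n^*)^2-\sum_nF^+(n)\omega(n^*)\rho(n^*)^2\\
&=H^{-2}\bigl(N(K-B)-D(K+B)\bigr).
\end{align*}
Since $0\le y_d\le1$ we have $K\le H$, so \eqref{KBH} gives $B\le mK$. Therefore
$(1-m)(K+B)\le(1+m)(K-B)$, and
\[
Z\ge\Bigl(N-\frac{1+m}{1-m}D\Bigr)W .
\]
When the first factor is positive we insert \eqref{T1}; otherwise the following
bound is trivial.

\begin{cor}
Let the sets $\Omega_p$ be as above, and let $\Delta>1$ be such that the number
$m$ in \eqref{m} is less than $1$. Then, for any $N$ consecutive integers,
\begin{equation}
Z\ge\bigl((1-m)N-(1+m)z\Delta^2\bigr)\,e^m
\prod_{p<z}\Bigl(1-\frac{|\Omega_p|}{p}\Bigr).
\end{equation}
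\end{cor}

\begin{thebibliography}{Opera}

\bibitem[B]{B} Z. Brady, \emph{Sieves and iteration rules}, Ph.D. thesis,
Stanford University, 2017.

\bibitem[F]{F} C.S. Franze, Sifting limits for the $\Lambda^2\Lambda^-$ sieve,
\emph{J. Number Theory} 131 (2011), 1962--1982.

\bibitem[FI]{FI} J.B. Friedlander and H. Iwaniec, Selberg's sieve of irregular
density, \emph{Acta Arith.} 209 (2023), 385--396. Our references are to the
version arXiv:2206.03479.

\bibitem[Opera]{Opera} J.B. Friedlander and H. Iwaniec, \emph{Opera de Cribro},
Amer. Math. Soc. Colloq. Publ. 57, Providence, 2010.

\bibitem[G]{G} A. Granville, Consequences of ``No Siegel zeros'',
arXiv:2611.40179.

\bibitem[L]{L} Z. Ling, On Samuels' conjecture, arXiv:2608.18392.

\bibitem[M]{M} H.L. Montgomery, The analytic principle of the large sieve,
\emph{Bull. Amer. Math. Soc.} 84 (1978), 547--567.

\bibitem[O]{O} OpenAI, Uniform exclusion of Landau--Siegel zeros, preprint,
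October 2026.

\bibitem[RS]{RS} J.B. Rosser and L. Schoenfeld, Approximate formulas for some
functions of prime numbers, \emph{Illinois J. Math.} 6 (1962), 64--94.

\bibitem[S]{S} A. Selberg, Lectures on sieves, in \emph{Collected Papers},
Vol. II, Springer, Berlin, 1991.

\bibitem[V]{V} J.D. Vaaler, Some extremal functions in Fourier analysis,
\emph{Bull. Amer. Math. Soc. (N.S.)} 12 (1985), 183--216.

\end{thebibliography}

\end{document}
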